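# A short proof of the Derksen–Weyman face theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Derksen and Weyman showed that the faces of the weight cone of an acyclic quiver are parametrized by quiver Schur sequences. We give a short proof of the full theorem, in every characteristic. The representations filtered by suitable members of a quiver Schur sequence form an *affine* open set. Its complement is therefore cut out by a single semi-invariant, and the weight of that semi-invariant makes every member of the sequence stable. The rest follows from the Jordan–Hölder theorem and a dimension count.

## 1. The theorem

Let $K$ be an algebraically closed field and $Q$ a quiver with $n$ vertices and no oriented cycles. For a dimension vector $\alpha$, the group $G(\alpha)=\prod_x GL_{\alpha(x)}$ acts by base change on
$$R(\alpha)=\prod_{a\in Q_1}\operatorname{Hom}(K^{\alpha(ta)},K^{\alpha(ha)}).$$
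A *weight* is an element $\sigma\in\mathbb R^{Q_0}$. We write $\sigma(\alpha)=\sum_x\sigma(x)\alpha(x)$ and $\sigma(M)=\sigma(\underline{\dim}\,M)$. For integral $\sigma$, let $\operatorname{SI}(\alpha)_\sigma$ be the space of polynomials $f$ on $R(\alpha)$ with
$$f(gM)=\prod_x\det(g_x)^{-\sigma(x)}f(M).$$
Let $C(\alpha)=\mathbb R_+\Sigma(Q,\alpha)$ be the convex cone generated by the weights with $\operatorname{SI}(\alpha)_\sigma\ne0$.

A representation $M$ is *$\sigma$-semistable* if $\sigma(M)=0$ and $\sigma(W)\le0$ for all subrepresentations $W$. It is *$\sigma$-stable* if also $M\neq0$ and the inequality is strict for $0\ne W\ne M$. A dimension vector is called $\sigma$-(semi)stable if some representation of that dimension is. The *$\sigma$-stable decomposition* of a $\sigma$-semistable $\alpha$ lists the dimension vectors of the stable Jordan–Hölder factors of a general representation of dimension $\alpha$.

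The Euler form is
$$\langle\beta,\gamma\rangle=\sum_x\beta(x)\gamma(x)-\sum_a\beta(ta)\gamma(ha).$$
If $\langle\beta,\gamma\rangle=0$, put $\beta\circ\gamma=\dim\operatorname{SI}(\gamma)_{\langle\beta,\cdot\rangle}$. A *brick* is a representation with endomorphism ring $K$, and a *Schur root* is the dimension vector of a brick. A *quiver Schur sequence* is a sequence $(\gamma_1,\dots,\gamma_r)$ of Schur roots with
$$\langle\gamma_i,\gamma_j\rangle=0,\qquad \gamma_i\circ\gamma_j=1,\qquad \langle\gamma_j,\gamma_i\rangle\le0\qquad\text{for all } i<j.$$
Let $\mathcal W_r(\alpha)$ consist of the sets $\{\gamma_1,\dots,\gamma_r\}$ underlying quiver Schur sequences for which $\alpha=\sum a_i\gamma_i$, with positive integers $a_i$ satisfying
$$a_i=1\quad\text{whenever}\quad\langle\gamma_i,\gamma_i\rangle<0. \tag{$*$}$$

**Theorem** (Derksen–Weyman [DW, Theorem 5.1]). *Let $\alpha$ be a nonzero dimension vector and $1\le r\le n$. The map*
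$$\{\gamma_1,\dots,\gamma_r\}\longmapsto \bigcap_{i=1}^r C(\gamma_i)=\{\sigma\in C(\alpha):\sigma(\gamma_1)=\dots=\sigma(\gamma_r)=0\}$$
*is a bijection from $\mathcal W_r(\alpha)$ onto the set of faces of $C(\alpha)$ of dimension $n-r$. The inverse sends a face to the set of vectors occurring in the $\sigma$-stable decomposition of $\alpha$, for any $\sigma$ in the relative interior of the face.*

In [DW] this is stated for $r\le n-1$. The case $r=n$ needs no extra work.

### Previous proofs

The proof in [DW] refines every Schur sequence to an exceptional sequence and then argues by induction through perpendicular categories. It needs the quiver version of Fulton's conjecture, proved there following Belkale. It also needs the theorem of Derksen, Schofield and Weyman [DSW] that $\beta\circ\gamma$ counts subrepresentations, which rests on Schubert calculus.

The simplest earlier proof I know is Ressayre's [R2]. It works over $\mathbb C$ and phrases the parametrization in terms of "rational Schur roots". It applies his general theory of GIT cones and well covering pairs [R1], which involves Kempf's optimal one-parameter subgroups and equivariant Picard groups. It also uses a separately proved criterion for a decomposition to be well covering, a theorem of Luna on closed orbits, and Schofield's results on canonical decompositions. It relies on [DSW] to match the two definitions of $\beta\circ\gamma$.

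Shmelkin [Sh, Theorem 2.6] and Chindris–Kline [CK, §3] use a *consequence* of the theorem: the members of a quiver Schur sequence are stable for a common weight.

### What is new

We prove that consequence directly (Proposition 5) and deduce the theorem from it. The new step is Lemma 4: the extensions between two orthogonal affine open families of representations again form an affine open set. Parametrizing an open set isomorphically by filtered representations is Ressayre's well covering idea. The observation that this open set can be made affine produces the required weight in one step. The condition $\beta\circ\gamma=1$ enters only through the factorization of one determinant (Lemma 2).

The proof uses no exceptional sequences, Fulton's conjecture, Schubert calculus, canonical decompositions, theorems of Kempf or Luna, or general theory of GIT cones. It uses no result of [DW], [DSW], [R1] or [R2].

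## 2. Standard tools

For $A\in R(\beta)$ and $B\in R(\gamma)$, the spaces $\operatorname{Hom}(A,B)$ and $\operatorname{Ext}(A,B)$ are the kernel and cokernel of Ringel's map
$$d_{A,B}:\bigoplus_x\operatorname{Hom}(A_x,B_x)\to\bigoplus_a\operatorname{Hom}(A_{ta},B_{ha}),\qquad \phi\mapsto(B_a\phi_{ta}-\phi_{ha}A_a)_a .$$
Hence $\langle\beta,\gamma\rangle=\dim\operatorname{Hom}(A,B)-\dim\operatorname{Ext}(A,B)$, and $\operatorname{Ext}(A,-)$ is right exact.

The $\sigma$-semistable representations form an abelian category of finite length whose simple objects are the $\sigma$-stable ones. So stable representations are bricks, and there are no nonzero maps between nonisomorphic $\sigma$-stable representations. If all factors of a filtration of a semistable representation have weight $0$, then they are semistable.

Beyond these basics we quote four standard results, all valid in every characteristic.

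**(A) King's criterion** [K, Propositions 3.1 and 3.2]. For integral $\sigma$, a point $M\in R(\alpha)$ is $\sigma$-semistable if and only if $h(M)\neq0$ for some $h\in\operatorname{SI}(\alpha)_{m\sigma}$ with $m\ge1$. The orbit of a stable point is closed in the semistable locus.

**(B) The first fundamental theorem for semi-invariants** [DW0, Theorem 1], [SV]. If $\langle\beta,\gamma\rangle=0$, then $\operatorname{SI}(\gamma)_{\langle\beta,\cdot\rangle}$ is spanned by the functions $B\mapsto\det d_{A,B}$, for $A\in R(\beta)$.

**(C) Affine quotients** [N, Chapter 3]. Let a reductive group $L$ act on an affine variety $Y$. Then $K[Y]^L$ is the coordinate ring of an affine variety $Y/\!/L$, and $Y\to Y/\!/L$ is surjective. Given two disjoint closed invariant subsets of $Y$, some invariant function is $0$ on the first and $1$ on the second.

**(D) Two facts about affine space.** An injective, dominant, separable morphism from an irreducible variety to an affine space is birational, hence an open immersion by Zariski's main theorem. A nonempty affine open subset of an affine space has the form $\{f\ne0\}$ for a polynomial $f$, since its complement is empty or of pure codimension one.

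## 3. Two elementary lemmas

Let $\delta=(\delta_1,\dots,\delta_m)$ be a sequence of nonzero dimension vectors with sum $\alpha$. A filtration $0=M_0\subset\dots\subset M_m=M$ has *type* $\delta$ if $M_k/M_{k-1}$ has dimension $\delta_k$ for all $k$.

Write $G=G(\alpha)$ and $R=R(\alpha)$. Let $P\subset G$ and $R^+\subset R$ consist of the block upper triangular elements with block sizes $\delta$. The set $R_\delta$ of representations having a filtration of type $\delta$ is the image of
$$\mu:G\times R^+\to R,\qquad (g,M)\mapsto gM .$$
This map is constant on the orbits of the free $P$-action $p(g,M)=(gp^{-1},pM)$. The next lemma is the easy part of Schofield's theory [S, §3].

**Lemma 1.**

(a) *$R_\delta$ is closed.*

(b) *If $R_\delta=R$, then $\sum_{k<l}\langle\delta_k,\delta_l\rangle\ge0$.*

(c) *If there are $S_k\in R(\delta_k)$ with $\operatorname{Ext}(S_k,S_l)=0$ for all $k<l$, then $\mu$ is dominant and separable, and $R_\delta=R$.*

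*Proof.* (a) The pairs consisting of a representation and a flag that it preserves form a closed subset of $R\times G/P$, and $G/P$ is projective.

(b) We have $\dim R_\delta\le\dim G+\dim R^+-\dim P=\dim R+\sum_{k<l}\langle\delta_k,\delta_l\rangle$.

(c) Put $S=\bigoplus S_k$. The differential of $\mu$ at $(1,S)$ is $(\phi,\xi)\mapsto\xi-d_{S,S}\phi$. Its cokernel is $\bigoplus_{k<l}\operatorname{Ext}(S_k,S_l)=0$. So $\mu$ is dominant and separable, and it is surjective by (a). ∎

Call $M\in R(\alpha)$ *generic* if it lies in none of the finitely many $R_\delta$ that differ from $R(\alpha)$. By (a), the generic representations form a dense open set. By definition,

> every type of filtration occurring in a generic representation occurs in all representations of that dimension.

Hence, if $\alpha$ is $\sigma$-(semi)stable, so is every generic $M\in R(\alpha)$. The weights for which this $M$ is semistable form a rational polyhedral cone, so (A) gives
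$$C(\alpha)=\{\sigma: M\text{ is }\sigma\text{-semistable}\}=\{\sigma:\alpha\text{ is }\sigma\text{-semistable}\}. \tag{1}$$
Part (a) also shows that the $\sigma$-stable locus in $R(\alpha)$ is open.

**Lemma 2.** *Let $\langle\beta,\gamma\rangle=0$. Then $\beta\circ\gamma=1$ if and only if there are nonempty invariant open sets $U\subset R(\beta)$ and $U'\subset R(\gamma)$ with $\operatorname{Hom}(A,B)=0$ for all $A\in U$ and all $B\in U'$.*

*Proof.* The polynomial $c(A,B)=\det d_{A,B}$ is nonzero exactly where $\operatorname{Hom}(A,B)=0$. By (B), we have $\beta\circ\gamma=1$ if and only if $c(A,B)=u(A)v(B)$ for nonzero polynomials $u,v$.

Given such a factorization, take $U=\{u\ne0\}$ and $U'=\{v\neq0\}$. These sets are invariant because the vanishing of $c$ depends only on isomorphism classes.

Conversely, given $U$ and $U'$, choose nonzero polynomials $u_0$ and $v_0$ vanishing on their complements. Then $u_0(A)v_0(B)$ vanishes wherever $c$ does. So each irreducible factor of $c$ divides $u_0(A)$ or $v_0(B)$, and $c$ factors as required. ∎

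In particular, the members of a quiver Schur sequence are distinct. Otherwise some $A\in U\cap U'$ would have $\operatorname{Hom}(A,A)=0$.

## 4. A common stability weight

**Lemma 3.** *Let $(\gamma_1,\dots,\gamma_r)$ be a quiver Schur sequence. There are nonempty invariant affine open sets $U_i\subset R(\gamma_i)$, consisting of bricks, such that for all $V_i\in U_i$ and $V_j\in U_j$,*
$$\operatorname{Hom}(V_i,V_j)=0\quad(i\ne j),\qquad \operatorname{Ext}(V_i,V_j)=0\quad(i<j).$$

*Proof.* **Step 1.** Put $\theta_i=\langle\gamma_i,\cdot\rangle-\langle\cdot,\gamma_i\rangle$. We first reprove Schofield's result [S, Theorem 6.1] that $\gamma_i$ is $\theta_i$-stable.

Bricks form an open set, so there is a generic brick $V\in R(\gamma_i)$. Let $0\ne W\subsetneq V$, and let $w$ and $q$ be the dimension vectors of $W$ and $V/W$. Lemma 1(b) gives $\langle w,q\rangle\ge0$. Since $V$ is a brick, $\operatorname{Hom}(V/W,W)=0$ and $\operatorname{Ext}(V/W,W)\ne0$, so $\langle q,w\rangle<0$. Thus $\theta_i(w)=\langle q,w\rangle-\langle w,q\rangle<0$.

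**Step 2.** Intersect the $\theta_i$-stable locus with the finitely many open subsets of $R(\gamma_i)$ that Lemma 2 provides for the pairs in our sequence. This gives a nonempty invariant open set $O_i$.

Pick $V\in O_i$. By (A), its orbit is closed in an invariant affine open set $H=\{h\neq0\}$. By (C), some invariant function on $H$ is $1$ at $V$ and $0$ on $H\setminus O_i$. Let $U_i\subset O_i$ be the nonvanishing locus of this function. It is affine, invariant and consists of bricks.

For $i<j$, $A\in U_i$ and $B\in U_j$, we have $\operatorname{Hom}(A,B)=0$ by construction. Since $\langle\gamma_i,\gamma_j\rangle=0$, also $\operatorname{Ext}(A,B)=0$.

**Step 3.** For such $A$ and $B$, it remains to show that every $\phi:B\to A$ is zero. We adapt the argument of Happel and Ringel [HR, Lemma 4.1].

We have $\theta_i(\gamma_j)\ge0$ and $\theta_j(\gamma_i)\le0$. By stability, $B$ is not a proper subrepresentation of $A$, and $A$ is not a proper quotient of $B$. Also $A\not\cong B$. So $\phi$ is neither injective nor surjective.

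Let $I$ be the image of $\phi$. Any map $I\to B$, composed with $B\twoheadrightarrow I$, gives a non-injective endomorphism of the brick $B$. Hence $\operatorname{Hom}(I,B)=0$. The exact sequence
$$\operatorname{Hom}(I,B)\to\operatorname{Ext}(A/I,B)\to\operatorname{Ext}(A,B)$$
gives $\operatorname{Ext}(A/I,B)=0$, and right exactness gives $\operatorname{Ext}(A/I,I)=0$. So $I$ is a proper direct summand of the brick $A$, and $I=0$. ∎

For invariant sets $U\subset R(\beta)$ and $U'\subset R(\gamma)$, let $U*U'\subset R(\beta+\gamma)$ be the set of all $M$ that fit in an exact sequence
$$0\to A\to M\to B\to0\qquad\text{with }A\in U,\ B\in U'.$$

**Lemma 4 (key lemma).** *Let $U$ and $U'$ be nonempty invariant affine open sets such that*
$$\operatorname{Hom}(A,B)=\operatorname{Hom}(B,A)=\operatorname{Ext}(A,B)=0\qquad\text{for all }A\in U,\ B\in U'.$$
*Then $U*U'$ is a nonempty invariant affine open set.*

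*Proof.* Use the notation of Lemma 1 with $\delta=(\beta,\gamma)$. Let $X\subset R^+$ be the affine open set of all
$$M=\begin{pmatrix}A&\xi\\0&B\end{pmatrix},\qquad A\in U,\quad B\in U',\quad \xi\text{ arbitrary}.$$
Then $U*U'=\mu(G\times X)$. Write $P=N\rtimes L$, where $L=G(\beta)\times G(\gamma)$ and $N$ consists of the elements $n_\phi=\left(\begin{smallmatrix}1&\phi\\0&1\end{smallmatrix}\right)$. The element $n_\phi$ fixes $A$ and $B$ and replaces $\xi$ by $\xi-d_{B,A}\phi$. Each of the three vanishing hypotheses is used once.

*The fibres of $\mu$ on $G\times X$ are the $P$-orbits.* Suppose $gM=M'$ with $M,M'\in X$. The composite $A\to M\xrightarrow{g}M'\to B'$ vanishes because $\operatorname{Hom}(A,B')=0$. This says that $g\in P$.

*The quotient by $N$ is affine.* Since $\operatorname{Hom}(B,A)=0$, the matrix $d_{B,A}$ is injective at every point of the affine variety $U\times U'$. Its maximal minors therefore generate the unit ideal. By Cramer's rule it has a left inverse $s_{A,B}$ whose entries are regular functions. Let $Y\subset G\times X$ be the closed, hence affine, subset defined by $s_{A,B}(\xi)=0$.

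We have $s_{A,B}(\xi-d_{B,A}\phi)=s_{A,B}(\xi)-\phi$. So every $N$-orbit meets $Y$ in exactly one point, reached by taking $\phi=s_{A,B}(\xi)$. This defines a regular retraction $\rho:G\times X\to Y$ whose fibres are the $N$-orbits. In particular $Y$ is irreducible. Since $L$ normalizes $N$, it acts on $Y$ by $l\cdot y=\rho(ly)$. By the previous step, the fibres of $\mu|_Y$ are exactly the $L$-orbits.

*The quotient by $L$ is $U*U'$.* The invariant morphism $\mu|_Y$ to the affine space $R$ factors through the affine variety $Y/\!/L$. Thus $\mu$ factors as
$$G\times X\xrightarrow{\ \rho\ }Y\twoheadrightarrow Y/\!/L\xrightarrow{\ \bar\mu\ }R .$$
The middle map is surjective by (C), and it is constant on the fibres of $\mu|_Y$. Hence $\bar\mu$ is injective, with image $U*U'$. Since $\operatorname{Ext}(A,B)=0$, Lemma 1(c) shows that $\mu$ is dominant and separable, and therefore so is $\bar\mu$. By (D), $\bar\mu$ is an open immersion. ∎

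The hypothesis $\operatorname{Hom}(B,A)=0$ cannot be dropped. For the quiver $1\to2$, let $U$ and $U'$ be the orbits of the bricks of dimensions $(1,0)$ and $(1,1)$. The other hypotheses hold, but $U*U'=K^2\setminus\{0\}$.

**Proposition 5.** *The members of a quiver Schur sequence $(\gamma_1,\dots,\gamma_r)$ are all $\sigma$-stable for a common weight $\sigma$.*

*Proof.* Take the sets $U_i$ of Lemma 3. The vanishing of Hom and Ext passes to extensions. So Lemma 4 and induction show that
$$\Omega=(\cdots(U_1*U_2)*\cdots)*U_r$$
is an invariant affine open subset of $R(\gamma_1+\dots+\gamma_r)$.

By (D), $\Omega=\{f\ne0\}$, where we may take $f$ squarefree. Each translate of $f$ under the group is squarefree with the same zero set, so it is a scalar multiple of $f$. Thus $f$ is a semi-invariant. Let $\sigma$ be its weight.

Every $M\in\Omega$ has a filtration with factors $A_i\in U_i$, so
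$$\dim\operatorname{End}(M)\le\sum_{i,j}\dim\operatorname{Hom}(A_i,A_j)=r. \tag{2}$$

Choose $V_i\in U_i$ and put $V=\bigoplus V_i\in\Omega$. Let $W\subset V$ be a subrepresentation. Let $\lambda(t)$ act by $t$ on each $W_x$ and by $1$ on a vector space complement. Then $\lambda(t)V$ is obtained from $V$ by multiplying the off-diagonal block by $t$. It is thus polynomial in $t$, and its value at $t=0$ is isomorphic to $W\oplus V/W$. From
$$f(\lambda(t)V)=t^{-\sigma(W)}f(V),\qquad f(V)\ne0,$$
we conclude that
$$\sigma(W)\le0,\quad\text{with equality if and only if }W\oplus V/W\in\Omega .$$

For $W=V_i$ this gives $\sigma(V_i)=0$. For $0\ne W\subsetneq V_i$, the representation $W\oplus V/W$ is a direct sum of $r+1$ nonzero representations. By (2) it is not in $\Omega$, so $\sigma(W)<0$. Hence every $V_i$ is $\sigma$-stable. ∎

## 5. Stable decompositions

In this section $\sigma$ is a fixed real weight, and (semi)stable means $\sigma$-(semi)stable.

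**Lemma 6.** *A semistable vector $\alpha$ has, up to order, a unique shortest expression as a sum of stable vectors. Its terms are the dimension vectors of the Jordan–Hölder factors of any generic $M\in R(\alpha)$. Thus it is the $\sigma$-stable decomposition.*

*Proof.* Let $(\delta_1,\dots,\delta_m)$ be the type of a Jordan–Hölder filtration of $M$. Let $\alpha=\varepsilon_1+\dots+\varepsilon_l$ with all $\varepsilon_k$ stable, and let $M'$ be a direct sum of stable representations of these dimensions.

Then $M'$ also has a filtration of type $\delta$. Its factors have weight $0$, so it refines to a Jordan–Hölder filtration of $M'$. Hence $m\le l$, and if $m=l$ the two lists agree up to order. ∎

The statements in the next proposition appear in [DW, §§3–5]. Lemma 6 gives them short proofs.

**Proposition 7.** *Let $\gamma_1,\dots,\gamma_r$ be distinct stable vectors, and let $\alpha=\sum a_i\gamma_i$ with positive integers $a_i$. Regard this as an expression with $\sum a_i$ terms.*

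(a) *If it is the $\sigma$-stable decomposition, then $\{\gamma_1,\dots,\gamma_r\}\in\mathcal W_r(\alpha)$.*

(b) *If $(\gamma_1,\dots,\gamma_r)$ is a quiver Schur sequence and $(*)$ holds, then it is the $\sigma$-stable decomposition.*

(c) *If $(\gamma_1,\dots,\gamma_r)$ is a quiver Schur sequence, then the $\gamma_i$ are linearly independent.*

*Proof.* For any stable $S_i\in R(\gamma_i)$ we have $\operatorname{End}(S_i)=K$, and $\operatorname{Hom}(S_i,S_j)=0$ for $i\neq j$. So the $\gamma_i$ are Schur roots, and
$$\langle\gamma_i,\gamma_i\rangle=1-\dim\operatorname{Ext}(S_i,S_i),\qquad \langle\gamma_i,\gamma_j\rangle=-\dim\operatorname{Ext}(S_i,S_j)\le0\quad(i\ne j). \tag{3}$$

(a) A subsum of a shortest expression is again shortest. So, after renumbering, a generic representation of dimension $\gamma_1+\dots+\gamma_r$ has a filtration of type $(\gamma_1,\dots,\gamma_r)$. Lemma 1(b) and (3) force $\langle\gamma_i,\gamma_j\rangle=0$ for all $i<j$. Lemma 2, applied to the stable loci, gives $\gamma_i\circ\gamma_j=1$. Together with (3), this shows that we have a quiver Schur sequence.

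If $a_i\ge2$, apply Lemma 1(b) in the same way to the subsum $\gamma_i+\gamma_i$. It gives $\langle\gamma_i,\gamma_i\rangle\ge0$, which is $(*)$.

(b) For each $i$, choose stable $S_{i1},\dots,S_{ia_i}\in R(\gamma_i)$ with $\operatorname{Ext}(S_{ik},S_{il})=0$ for $k\neq l$. This is possible in each of the three cases:

- If $\langle\gamma_i,\gamma_i\rangle<0$, then $a_i=1$ and there is no condition.
- If $\langle\gamma_i,\gamma_i\rangle=1$, take them all equal and use (3).
- If $\langle\gamma_i,\gamma_i\rangle=0$, every stable orbit has dimension $\dim G(\gamma_i)-1=\dim R(\gamma_i)-1$. So the open stable locus contains infinitely many orbits. Take the $S_{ik}$ pairwise nonisomorphic. Then Hom vanishes between them, and hence so does Ext.

By (3), also $\operatorname{Ext}(S_{ik},S_{jl})=0$ for $i<j$. A generic $M\in R(\alpha)$ is semistable, because $\bigoplus S_{ik}$ is. By Lemma 1(c), it has a filtration with $\sum a_i$ nonzero factors of weight $0$. So its Jordan–Hölder length is at least $\sum a_i$. By Lemma 6, our expression is the shortest one.

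(c) A linear dependence gives an identity
$$\beta=\sum_{k\in I}p_k\gamma_k=\sum_{k\in J}p_k\gamma_k$$
with $I,J$ disjoint and nonempty, and with positive integers $p_k$. Choose such an identity with $\sum_x\beta(x)$ minimal, and let $i=\min I$.

Apply Lemma 1(c) to the representations $S_k^{\oplus p_k}$, $k\in I$. It shows that every representation of dimension $\beta$ has a subrepresentation of dimension $p_i\gamma_i$. In particular $\bigoplus_{k\in J}S_k^{\oplus p_k}$ has one. This subrepresentation has weight $0$, so its Jordan–Hölder factors are among the $S_k$ with $k\in J$. Thus $p_i\gamma_i$ is a nonnegative integer combination of the $\gamma_k$ with $k\in J$. Minimality forces $\beta=p_i\gamma_i$.

Symmetrically, $\beta=p_j\gamma_j$ for $j=\min J$. One of $\langle\gamma_i,\gamma_j\rangle$ and $\langle\gamma_j,\gamma_i\rangle$ is zero, so $\langle\gamma_i,\gamma_i\rangle=\langle\gamma_j,\gamma_j\rangle=0$. By (b) with $r=1$, the $\sigma$-stable decomposition of $\beta$ consists of $p_i$ copies of $\gamma_i$, and also of $p_j$ copies of $\gamma_j$. This contradicts $\gamma_i\ne\gamma_j$. ∎

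## 6. Proof of the theorem

Let $D=\{\gamma_1,\dots,\gamma_r\}\in\mathcal W_r(\alpha)$, with $\alpha=\sum a_i\gamma_i$ satisfying $(*)$. Put
$$F_D=\bigcap_iC(\gamma_i),\qquad D^\perp=\{\tau:\tau(\gamma_i)=0\text{ for all }i\}.$$
By Proposition 5, all the $\gamma_i$ are stable for some weight $\sigma$. By Proposition 7, $\sum a_i\gamma_i$ is the $\sigma$-stable decomposition of $\alpha$, and $\dim D^\perp=n-r$.

*The set $F_D$ equals $C(\alpha)\cap D^\perp$ and is a face.* Let $(M_k)$ be a Jordan–Hölder filtration, with respect to $\sigma$, of a generic $M\in R(\alpha)$. By (1), the inequalities $\tau(M_k)\le0$ hold on $C(\alpha)$. They are all equalities exactly when $\tau\in D^\perp$. So $C(\alpha)\cap D^\perp$ is a face.

For $\tau$ in this face, the factors $M_k/M_{k-1}$ are $\tau$-semistable, so $\tau\in F_D$. The reverse inclusion holds because direct sums of semistable representations are semistable.

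*Dimension and relative interior.* Take generic $V_i\in R(\gamma_i)$. By (1), $F_D$ is cut out of $D^\perp$ by the finitely many inequalities $\tau(W)\le0$, for $0\ne W\subsetneq V_i$. The weight $\sigma$ satisfies all of them strictly. Hence $\dim F_D=n-r$, and the relative interior of $F_D$ is the set where all of them are strict:
$$\operatorname{relint}F_D=\{\tau:\gamma_1,\dots,\gamma_r\text{ are all }\tau\text{-stable}\}. \tag{4}$$

*Injectivity and the inverse map.* By (4) and Proposition 7(b), $\sum a_i\gamma_i$ is the $\tau$-stable decomposition of $\alpha$ for every $\tau\in\operatorname{relint}F_D$. So $D$ is recovered from $F_D$ by the rule stated in the theorem.

*Surjectivity.* Let $F$ be a face of dimension $n-r$, and let $\tau\in\operatorname{relint}F$. Let $D$ be the set of vectors in the $\tau$-stable decomposition of $\alpha$. By Proposition 7(a), $D\in\mathcal W_{|D|}(\alpha)$. By (4), $\tau\in\operatorname{relint}F_D$. Distinct faces have disjoint relative interiors, so $F=F_D$. Comparing dimensions gives $|D|=r$. ∎
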